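\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\epsilon}
\newcommand{\pp}{\mathfrak p}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\R}{\mathbb R}

\title{Global Attractors and the Cosmic Coincidence Problem\\ on the Full Moduli Space of a Brane World}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shape deformations of extra dimensions can lock dark matter to dark energy without coupling to baryons. The original model keeps one modulus, and its attractors do not accelerate. We keep all the moduli of a torus, or more generally of a symmetric space with curvature between $-2$ and $0$ in Planck units, and allow any finite set of positive flux, brane and Kaluza-Klein sources. We prove that either every expanding flat cosmology tends to the same accelerated scaling regime, fixed by an explicit minimization over the charges, or none expands faster than $t^{1+o(1)}$. The curvature bound is optimal. For Casimir dark energy, acceleration requires at least three large dimensions. With three large and three small ones, wrapped branes give a global attractor with $W=-3/7$ and $\Omega_{DE}=39/49$, which saturates a general bound.
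\end{abstract}

\section{Scaling {\it vs} Acceleration}

If dark matter (DM) and dark energy (DE) both dilute as $a^{-3(1+W)}$, their ratio does not single out any epoch. The expansion accelerates when $W<-1/3$, so having both properties requires a transfer of energy to DM. Varying-mass particles, or Vamps \cite{vamps}, provide it. For one canonical field with potential $V\propto e^{-\beta\phi}$ and DM mass $M\propto e^{\lambda\phi}$ there is a scaling solution \cite{coupled} with
\begin{equation}
W=-\frac{\lambda}{\lambda+\beta},\qquad
\Omega_{DM}=1-\Omega_{DE}=\frac{\beta}{\lambda+\beta}-\frac{3}{(\lambda+\beta)^2}.
\label{one}
\end{equation}
We use reduced Planck units throughout.

Pietroni \cite{pietroni} obtained $\lambda$ and $\beta$ from geometry. He took $n=n_l+n_s$ extra dimensions of fixed total volume, $n_l$ of them with radius $r_l$ and $n_s$ with radius $r_s$. The DE is a Casimir energy $B/r_l^4$, and the DM is a Kaluza-Klein (KK) state of mass $1/r_s$. Baryons feel only the volume and so decouple from the rolling field.

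This leaves two problems. First, his scaling attractors for $n\le6$ all have $W\ge-1/3$. Second, they are attractors of a one-field truncation. A torus of fixed volume has $n(n+1)/2-1$ moduli, which span a negatively curved space. Several species with generic charges cannot be diagonalized together, so their masses are not exponentials of canonical fields. Moreover, negative curvature can destabilize a scaling solution, and can also create accelerating solutions that no truncation to a geodesic sees \cite{spin}.

We treat both problems. We give a necessary and sufficient condition for late-time power-law acceleration on the whole moduli space, valid for all homogeneous initial data. We then use it to find which brane worlds accelerate, and how much DM they can retain.

\section{Vamps on a Curved Moduli Space}

Let $G$ be a connected real reductive matrix group closed under transposition. Let $K$ be its subgroup of orthogonal matrices and $\pp$ the space of symmetric matrices in its Lie algebra. A point of the moduli space $X=K\backslash G$ is a vielbein $g$, up to $g\to kg$. An invariant bilinear form, positive on $\pp$ and written $Y\cdot Y=|Y|^2$, defines the metric. The geodesics are the curves $e^{tY}g$ with $Y\in\pp$, and they have speed $|Y|$. The kinetic energy is $\frac12|\dot\phi|^2$.

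Write $\kappa(Y)$ for the largest eigenvalue of $\operatorname{ad}Y$. The sectional curvature of $X$ is non-positive, and it is at least $-2$ exactly when
\begin{equation}
\kappa(Y)\le\sqrt2\,|Y|\qquad\text{for all }Y\in\pp.
\label{curv}
\end{equation}
For a torus of fixed volume, $G=SL(n,\R)$, the internal metric is $g^Tg$, and dimensional reduction gives $|Y|^2=\operatorname{tr}Y^2$. Here $\kappa(Y)$ is the difference between the extreme eigenvalues of $Y$, so (\ref{curv}) holds. It still holds after adding flat directions, such as a dilaton or a free volume. One may also add axion-saxion pairs with K\"ahler potential $-k\ln(z+\bar z)$, $k\ge1$, whose curvature is $-2/k$.

The sources are a finite, non-empty set of energy densities
\begin{equation}
\rho_i=a^{-q_i}\,\|g\,v_i\|^{p_i},\qquad 0\le q_i<6,\quad p_i>0 .
\label{sources}
\end{equation}
The charge $v_i\ne0$ lies in a finite-dimensional representation of $G$, with a Euclidean norm for which $K$ acts orthogonally and $\pp$ symmetrically. Amplitudes are absorbed in $v_i$. Potentials have $q=0$ and Vamps have $q=3$. On a torus, $\|gv\|$ is the volume of a cycle when $v$ is its $p$-vector, and a bulk KK mass when $v$ is a momentum covector. A flux $v$ has energy $\|gv\|^2$. Baryons and radiation belong to the trivial representation.

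Consider an expanding, spatially flat FLRW universe. Put $N=\ln a$, $\eps=-\dot H/H^2$, $W=2\eps/3-1$ and $\Omega_i=\rho_i/3H^2$. A prime denotes the covariant derivative with respect to $N$, and $u=\phi'$ is the velocity on $X$. The field equations are
\begin{equation}
\frac{|u|^2}{6}+\sum_i\Omega_i=1,\qquad
2\eps=|u|^2+\sum_iq_i\Omega_i,\qquad
u'=-(3-\eps)u-3\sum_i\Omega_i\nabla\ln\rho_i .
\label{eom}
\end{equation}
Since $|u|<\sqrt6$, $0\le\eps<3$ and $X$ is complete, every solution exists for all future time, and $N\to\infty$. We start at $N=0$.

For $Y\in\pp$, let $w(Y,v)$ be the largest eigenvalue of $Y$ in whose eigenspace $v$ has a non-zero component. Define
\begin{equation}
\sigma(Y)=\max_i\big[\,6-q_i+p_i\,w(Y,v_i)\big],\qquad
\gamma(Y)=\big(1-|Y|^2/6\big)^{-1/2}.
\end{equation}
Thus $\sum\rho_i$ behaves as $a^{\sigma(Y)-6}$ along $g=e^{NY}$. We call $u_*$ an \emph{optimal velocity} if it minimizes $\gamma\sigma$ on $|Y|<\sqrt6$ and the minimum is positive. We then write
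\begin{equation}
\gamma_*=\gamma(u_*),\qquad \eps_*=3-\tfrac12\sigma(u_*),\qquad
\mu=\gamma_*\sigma(u_*)=2\gamma_*(3-\eps_*).
\label{opt}
\end{equation}
By convexity, $w(Y,v)=\sup_{t>0}t^{-1}\ln(\|e^{tY}v\|/\|v\|)$, so $\sigma$ is lower semicontinuous. Hence $u_*$ exists whenever $\sigma>0$ on the closed ball $|Y|\le\sqrt6$. This is automatic if baryons are present. We show below that $u_*$ is unique. Any point of $X$ can serve as the reference point $g=1$, after a redefinition of the $v_i$.

From each point of $X$ there starts exactly one geodesic ray that stays at bounded distance from $e^{tu_*}$. Denote its initial velocity by $u_*(\phi)$.

\begin{theorem}\label{T1}
Suppose that an optimal velocity exists and that $\kappa(u_*)<3-\eps_*$. Then every solution of (\ref{eom}) satisfies
\[
|u-u_*(\phi)|\to0,\qquad |u'|\to0,\qquad \eps\to\eps_* .
\]
If the sources are potentials, matter and uncoupled radiation, and $\eps_*<2$, the total matter fraction tends to
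\begin{equation}
\Omega_m=\tfrac13\big(2\eps_*-|u_*|^2\big).
\label{om}
\end{equation}
\end{theorem}

\begin{theorem}\label{T2}
Assume the curvature bound (\ref{curv}).
\begin{enumerate}
\item[(A)] If an optimal velocity exists and $\eps_*<1$, the conclusions of Theorem~\ref{T1} hold for every solution.
\item[(B)] In all other cases, $Ha^{\eps_0}$ is bounded for every solution and every $\eps_0<1$. In particular $a(t)\le t^{1+o(1)}$.
\end{enumerate}
\end{theorem}

So one solution with $\limsup\ln a/\ln t>1$ forces all solutions into the same scaling regime. Rotation or oscillation of the off-diagonal moduli cannot sustain such an expansion.

Neither constant can be improved. Take the hyperbolic plane $d\phi^2+e^{-2\kappa\phi}d\theta^2$ with the single source $V\propto e^{-\beta\phi}$, $0<\beta<\sqrt6$. This has the form (\ref{sources}) for $SL(2,\R)$, with $|u_*|=\beta$ and $\eps_*=\beta^2/2$. The hypothesis of Theorem~\ref{T1} reads $\beta(\beta+2\kappa)<6$. When the inequality is reversed, there is the known non-geodesic solution \cite{spin}
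\[
\phi'=\frac{6}{\beta+2\kappa},\qquad e^{-2\kappa\phi}\theta'^2=\phi'(\beta-\phi'),\qquad
\eps=\frac{3\beta}{\beta+2\kappa}<\eps_* .
\]
If $\kappa>\sqrt2$, choose $\sqrt2<\beta<\min(\kappa,\sqrt6)$. This solution then has $\eps<1<\eps_*$. Theorem~\ref{T2} therefore fails if $-2$ is replaced by any smaller number.

The closest global results are those of Shiu, Tonioni and Tran. For exponential potentials on a flat field space they proved convergence to the solution fixed by the convex hull of the exponents \cite{stt1}. With axions that do not enter the potential, they obtained convergence or bounds under alignment conditions on the couplings \cite{stt2}. Grimm, van de Heisteeg and Revello \cite{ghr} classified the late-time behavior of one axion-saxion pair without matter, for a class of potentials that is not contained in (\ref{sources}). The extension to several moduli with axion-dependent potentials is raised as an open problem in \cite{revello}. Multi-field models with coupled DM were studied through their critical points in \cite{abn,stt3}. The theorems above allow any number of moduli and species, with potentials and masses depending on all the moduli.

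The proofs borrow several ideas. We view cosmology as motion in a Lorentzian space \cite{tw}, and our first monotone function is a curved version of those used for Bianchi models \cite{hu}. The optimal velocity is a Lorentzian analogue of Kempf's optimal direction \cite{kempf}, which is known to govern first-order gradient flows \cite{hs}. Lemma~\ref{L1} adapts the semistability of Kempf's limit \cite{rr}, using Richardson's compactness argument \cite{birkes}.

\section{Reaching the Attractor}

Below, $c$ and $C$ denote positive constants that may depend on the solution.

Give $\R\times X$ the Lorentzian metric $\langle\,,\rangle=-dN^2+|d\phi|^2/6$, and set
\[
F=\ln\Big(a^6\sum_i\rho_i\Big),\qquad J=-\grad F=(\partial_NF,\,-6\nabla F).
\]
Along a geodesic, $\|e^{tY}gv_i\|^2$ is a sum of exponentials with non-negative coefficients and rates $O(|Y|)$. Its logarithm is convex, with first and second derivatives bounded uniformly in $g$. The same then holds for $F$: \emph{it is convex, with bounded differential and Hessian}. Bounds and limits of vectors always refer to the positive metric $dN^2+|d\phi|^2$.

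A solution is a timelike curve with unit tangent $U=\gamma\,(1,u)$, where $\gamma=\gamma(u)$, and proper time $d\tau=dN/\gamma$. The Friedmann equation gives
\begin{equation}
F+2\ln\gamma=\ln(3a^6H^2),\qquad 3-\eps=\tfrac12\gamma^{-2}\partial_NF .
\label{fried}
\end{equation}
Hence $e^{F/2}U=\sqrt3\,a^3(H,\dot\phi)$. By (\ref{eom}), the covariant time derivative of $a^3(H,\dot\phi)$ is $a^3J\sum\rho_i/6$. Therefore
\begin{equation}
2\nabla_UU=J-dF(U)\,U .
\label{motion}
\end{equation}

Call $T$ a \emph{clock} if $E=-\grad T$ is a future unit timelike vector. Write $E=\bar\gamma\,(1,\bar u)$ and
\begin{equation}
\Gamma=dT(U)=\gamma\bar\gamma\,(1-u\cdot\bar u/6)\ge1 .
\label{Gamma}
\end{equation}
Since $dT(J)=dF(E)$, eq.~(\ref{motion}) yields the identity
\begin{equation}
\frac{d}{d\tau}\big(F+2\ln\Gamma\big)=\frac{2\Hess T(U,U)+dF(E)}{\Gamma}.
\label{key}
\end{equation}
If $u_\perp$ is the part of $u$ orthogonal to $\bar u$, then
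\begin{equation}
\gamma^2|u_\perp|^2/6\le\Gamma^2-1,
\label{perp}
\end{equation}
because the right side is the squared length of the whole part of $U$ orthogonal to $E$.

For both clocks used below, $|\bar u|$ stays away from $\sqrt6$ and $\bar u'$ is bounded. Three facts then follow from (\ref{Gamma}): $c\le\Gamma/\gamma\le C$; the function $\Gamma^{-2}$ is Lipschitz in $N$; and $\Gamma\to1$ implies $|U-E|\to0$.

\medskip\noindent{\it The clock at infinity.}
We need some standard facts about symmetric spaces \cite{eberlein}. For $Z\in\pp$, let $\chi_Z$ be $-|Z|$ times the Busemann function of the ray $e^{tZ}$, with $\chi_0=0$.
\begin{itemize}
\item The integral curves of $\nabla\chi_Z$ are the geodesics of speed $|Z|$ asymptotic to this ray.
\item For any tangent vector $x$, $-\kappa(Z)|x_\perp|^2\le\Hess\chi_Z(x,x)\le0$, where $x_\perp$ is the part orthogonal to $\nabla\chi_Z$.
\item Let $G_0=K_0\exp\pp_0$ be the centralizer of $Z$, and $G_-$ the group generated by the negative eigenspaces of $\operatorname{ad}Z$. Every point of $X$ is represented by $e^Yg_-$ with $Y\in\pp_0$ and $g_-\in G_-$. There $\chi_Z=Z\cdot Y$.
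\end{itemize}
The function $F$ is Lipschitz, so it has the same asymptotic slope $\sigma(Z)$ along all rays with tangent $(1,\nabla\chi_Z)$. The slope of a convex function never exceeds its asymptotic slope, so
\begin{equation}
dF(1,\nabla\chi_Z)\le\sigma(Z)\qquad\text{everywhere.}
\label{slope}
\end{equation}
For $Z=u_*$ we get the clock $T_*=\gamma_*(N-\chi_{u_*}/6)$, with $E_*=\gamma_*(1,u_*(\phi))$. By (\ref{slope}) and (\ref{perp}),
\begin{equation}
dF(E_*)\le\mu,\qquad \Hess T_*(U,U)\le\gamma_*\kappa(u_*)\,(\Gamma^2-1).
\label{star}
\end{equation}

\begin{lemma}\label{L1}
If $u_*$ is optimal, $F-\mu T_*$ is bounded below on $\R\times X$.
\end{lemma}

\begin{proof}
Let $I$ be the set of indices attaining the maximum in $\sigma(u_*)$. For $i\in I$, let $v_i^0$ be the component of $v_i$ with the largest $u_*$-eigenvalue. The group $G_-$ adds only components of lower eigenvalue, and $G_0$ preserves the mutually orthogonal eigenspaces. So $\|e^Yg_-v_i\|\ge\|e^Yv_i^0\|$, and
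\[
F-\mu T_*\ \ge\ \Phi(N,Y):=\max_{i\in I}\big[(6-q_i)N+p_i\ln\|e^Yv_i^0\|\big]-\mu\gamma_*\Big(N-\frac{u_*\cdot Y}{6}\Big).
\]

Suppose that $\Phi(N_j,Y_j)\to-\infty$. Write $Y_j=k_j^{-1}A_jk_j$, with $k_j\in K_0$ and $A_j$ in a fixed maximal abelian subspace $\mathfrak a$ of $\pp_0$. Pass to a subsequence with $k_j\to k$. In each joint eigenspace of $\mathfrak a$ where $kv_i^0$ has a non-zero component, the component of $k_jv_i^0$ has norm at least $c$ for large $j$. Hence
\[
\ln\|e^{Y_j}v_i^0\|=\ln\|e^{A_j}k_jv_i^0\|\ge w(k^{-1}A_jk,\,v_i^0)-C .
\]
Fix a large $j$ and put $\nu=N_j$, $Y=k^{-1}A_jk$. As $u_*\cdot Y=u_*\cdot Y_j$, we obtain
\[
s:=\max_{i\in I}\big[(6-q_i)\nu+p_iw(Y,v_i^0)\big]\ <\ \mu b,\qquad b:=\gamma_*(\nu-u_*\cdot Y/6).
\]

Now consider the vector $\gamma_*(1,u_*)+\eta\,(\nu,Y)$ at the reference point, for small $\eta>0$. Its Lorentzian length is $1+\eta b+O(\eta^2)$. Since $Y$ commutes with $u_*$, the asymptotic slope of $F$ along it is $\mu+\eta s$. The ratio of slope to length is a value of $\gamma\sigma$, and it is smaller than $\mu$ for small $\eta$. This contradicts optimality.
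\end{proof}

The lemma has two immediate consequences. Concavity gives $\chi_{u_*}(e^{tY})\le t\,u_*\cdot Y$, so $\sigma(Y)\ge\mu\gamma_*(1-u_*\cdot Y/6)$. Thus $\gamma(Y)\sigma(Y)>\mu$ unless $Y=u_*$, which proves uniqueness. Taking $Y=0$ and using $\sigma(0)\le6$ gives $\mu\gamma_*\le6$, that is,
\begin{equation}
|u_*|^2\le2\eps_* .
\label{speed}
\end{equation}

\begin{lemma}\label{L2}
Take a sequence of unit intervals in $N$, each with a vector field $\bar u$ along the solution such that $|\bar u|\le\sqrt6-c$. If $|u-\bar u|$ and $|\bar u'|$ tend to zero uniformly on these intervals, so do $|u'|$ and $|J-dF(U)U|$.
\end{lemma}

\begin{proof}
In a parallel frame, the oscillation of $u$ on the interval tends to zero. The last equation of (\ref{eom}) reads $u'=-(1-|u|^2/6)(\frac12u\,\partial_NF+3\nabla F)$, so $u''$ is bounded. Taylor's formula gives $|u'|\le\operatorname{osc}(u)/h+Ch$ for any $0<h\le1/2$. Hence $u'\to0$. Since $\gamma$ is bounded on these intervals, $\nabla_UU\to0$, and (\ref{motion}) finishes the proof.
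\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Use the clock $T_*$ and put $\mathcal L=F+2\ln\Gamma-\mu T_*$. By (\ref{key}), (\ref{star}) and (\ref{opt}),
\[
\frac{d\mathcal L}{d\tau}\le-\frac{2\gamma_*\big(3-\eps_*-\kappa(u_*)\big)(\Gamma^2-1)+\big(\mu-dF(E_*)\big)}{\Gamma}.
\]
Both terms in the numerator are non-negative, and $\mathcal L$ is bounded below by Lemma~\ref{L1}. Using $\Gamma/\gamma\ge c$, we get
\[
\int_0^\infty\Big[1-\Gamma^{-2}+\Gamma^{-2}\big(\mu-dF(E_*)\big)\Big]dN<\infty .
\]
The integrand is non-negative and Lipschitz, so it tends to zero. Thus $|U-E_*|\to0$ and $dF(U)\to\mu$.

The field $\bar u=u_*(\phi)$ is geodesic and has bounded covariant derivative, so $|\bar u'|\le C|u-\bar u|\to0$. Lemma~\ref{L2} gives $u'\to0$ and $J-\mu E_*\to0$. The $N$-component of the last limit is $\partial_NF\to\mu\gamma_*$, and (\ref{fried}) gives $\eps\to\eps_*$.

An uncoupled source obeys $(\ln\Omega_i)'=2\eps-q_i$, so it dies out if $q_i>2\eps_*$. Eq.~(\ref{om}) now follows from the second equation of (\ref{eom}).
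\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}(A)]
By (\ref{curv}) and (\ref{speed}), $\kappa(u_*)\le2\sqrt{\eps_*}$. Therefore
\[
3-\eps_*-\kappa(u_*)\ge(1-\sqrt{\eps_*})(3+\sqrt{\eps_*})>0,
\]
and Theorem~\ref{T1} applies.
\end{proof}

\section{No Other Way to Accelerate}

We now prove Theorem~\ref{T2}(B). Suppose that $Ha^{\eps_0}$ is unbounded on some solution, with $0<\eps_0<1$. We must show that an optimal velocity exists and has $\eps_*<1$. No limiting direction is known in advance, so we build a clock from the solution itself.

\medskip\noindent{\it Step 1: record times.}
There are arbitrarily large $N_1$ at which $Ha^{\eps_0}$ is at least as large as at all earlier times. Fix one. Let $P_1=(N_1,\phi_1)$ be the corresponding point of the solution, and put $\ell=N_1-N$. For $0\le N<N_1$,
\begin{equation}
\int_N^{N_1}\eps\,dN\le\eps_0\ell,\qquad \eps(N_1)\le\eps_0,\qquad
r:=\operatorname{dist}(\phi,\phi_1)\le\sqrt{2\eps_0}\,\ell .
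\label{record}
\end{equation}
The last inequality follows from $|u|^2\le2\eps$ and Cauchy-Schwarz. All constants in this section are independent of $N_1$.

\medskip\noindent{\it Step 2: the clock.}
Let $D=(\ell^2-r^2/6)^{1/2}$ be the Lorentzian distance to $P_1$, and take $T=-D$. Then $E$ is the unit tangent of the geodesic to $P_1$, with
\[
\bar u=-\nabla(r^2/2)/\ell,\qquad |\bar u|^2\le2\eps_0,\qquad \bar\gamma=\ell/D\le\sqrt{3/2}.
\]
Write $\Hess(r^2/2)(x,x)=|x|^2+S(x,x)$. For curvature between $-2$ and $0$, the Hessian comparison theorem gives
\[
0\le S(x,x)\le\big(\sqrt2\,r\coth(\sqrt2\,r)-1\big)|x_\perp|^2\le\sqrt2\,r\,|x_\perp|^2 .
\]
Since $\Hess(D^2/2)=-\langle\,,\rangle-S/6$, eqs.~(\ref{perp}) and (\ref{record}) give
\begin{equation}
\Hess T(U,U)=\frac{\Gamma^2-1+\gamma^2S(u,u)/6}{D}\le\Big(\frac1D+2\bar\gamma\sqrt{\eps_0}\Big)(\Gamma^2-1).
\label{hessT}
\end{equation}
Viewed as an operator, $S$ annihilates $\bar u$. Hence $\bar u'=-(1+S)(u-\bar u)/\ell$, and
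\begin{equation}
|\bar u'|\le C|u-\bar u|\qquad\text{for }\ell\ge1 .
\label{ubar}
\end{equation}

\medskip\noindent{\it Step 3: a monotone quantity.}
Define
\[
m=\frac{F(P_1)-F-2\ln\Gamma}{D},\qquad \delta=\frac{F(P_1)-F}{D}-dF(E).
\]
Convexity of $F$ gives $\delta\ge0$. By (\ref{fried}),
\[
mD=2\int_N^{N_1}(3-\eps)\,dN-2\ln\gamma(u(N_1))-2\ln(\Gamma/\gamma).
\]
Both logarithms are bounded, the first because $\eps(N_1)\le\eps_0$. So
\begin{equation}
2\bar\gamma(3-\eps_0)-C/\ell\ \le\ m\ \le\ 6\bar\gamma+C/\ell .
\label{mbound}
\end{equation}
Differentiate $mD$, using $dD/d\tau=-\Gamma$ and (\ref{key}). Then apply (\ref{hessT}) and $2\ln\Gamma\le\Gamma^2-1$:
\begin{align*}
\Gamma D\,\frac{dm}{d\tau}
&=m(\Gamma^2-1)-2\Hess T(U,U)-\frac{2\ln\Gamma}{D}+\delta\\
&\ge\Big(m-4\bar\gamma\sqrt{\eps_0}-\frac3D\Big)(\Gamma^2-1)+\delta .
\end{align*}
By (\ref{mbound}), the coefficient of $\Gamma^2-1$ is at least $2(1-\sqrt{\eps_0})(3+\sqrt{\eps_0})-C/\ell$. There is therefore a fixed $\ell_0\ge1$ such that
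\begin{equation}
m'\ge\frac{c}{\ell}\,\Delta,\qquad \Delta:=1-\Gamma^{-2}+\delta\,\Gamma^{-2}\ge0,\qquad\text{for }\ell\ge\ell_0 .
\label{mono}
\end{equation}

\medskip\noindent{\it Step 4: an interval of approximate scaling.}
Let $N_1\to\infty$ through record times. As $m$ is bounded, (\ref{mono}) bounds the integral of $\Delta/\ell$ over $\sqrt{N_1}\le\ell\le N_1$. The integral of $1/\ell$ over this range is $\frac12\ln N_1$. So the range contains a unit interval on which $\int\Delta\,dN\le C/\ln N_1$.

Since $\Gamma^{-2}$ is Lipschitz, $\Gamma\to1$ uniformly on these intervals. By (\ref{ubar}), Lemma~\ref{L2} applies. We can also choose a point $P$ in each interval with $\delta(P)\to0$. At $P$ we have $dF(U)=dF(E)+o(1)=m+o(1)$, and therefore
\begin{equation}
U=E+o(1),\qquad J=mU+o(1).
\label{atP}
\end{equation}

\medskip\noindent{\it Step 5: identification of the scaling regime.}
By (\ref{mbound}), $m(P)\ge4$ for large $N_1$, so $J$ is future timelike at $P$. For any $|Z|\le\sqrt6$, evaluating (\ref{slope}) at $P$ gives
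\[
\sigma(Z)\ge-\langle J,(1,\nabla\chi_Z)\rangle>0 .
\]
Hence an optimal velocity exists.

Let $P_0$ be the initial point of the solution. A clock advances at least at unit rate along a future timelike geodesic, so $T_*(P_1)-T_*(P_0)\ge D(P_0)$. Lemma~\ref{L1} then gives $m(P_0)\ge\mu-C/N_1$. By (\ref{mono}), $m(P)\ge\mu-o(1)$. On the other hand, (\ref{star}) and (\ref{atP}) give
\[
\mu\ge dF(E_*)=-m\,\langle U,E_*\rangle+o(1)\qquad\text{at }P .
\]
Since $-\langle U,E_*\rangle\ge1$, we conclude that $m(P)\to\mu$ and $U-E_*\to0$ at $P$. In particular $\bar\gamma(P)\to\gamma_*$. The lower bound in (\ref{mbound}) becomes
\[
2\gamma_*(3-\eps_*)=\mu\ge2\gamma_*(3-\eps_0).
\]
Thus $\eps_*\le\eps_0<1$, and we are in case (A).

Outside case (A), then, $Ha^{\eps_0}$ is bounded for all $\eps_0<1$. For $\eps_0>0$ this says that $d(a^{\eps_0})/dt$ is bounded, so $a\le Ct^{1/\eps_0}$ at late times. This proves Theorem~\ref{T2}. \qed

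\section{Vamps and Wrapped Branes}

In applications the optimal velocity can be recognized at a single point of $X$.

\begin{lemma}\label{L3}
Let $c_i=\nabla\ln\rho_i$ at the reference point. Suppose that $u\in\pp$ with $|u|<\sqrt6$, a number $\eps$, and numbers $\Omega_i\ge0$ satisfy the first two equations of (\ref{eom}), together with
\[
(3-\eps)u=-3\sum_i\Omega_ic_i,\qquad \sigma(u)\le6-2\eps .
\]
Then $u$ is optimal and $\eps_*=\eps$.
\end{lemma}

\begin{proof}
Convexity gives $p_iw(Y,v_i)\ge c_i\cdot Y$. The weights $\gamma(u)^2\Omega_i$ sum to one, and $\sum(6-q_i)\Omega_i=6-2\eps>0$. Hence
\[
\sigma(Y)\ge\gamma(u)^2\sum_i\Omega_i(6-q_i+c_i\cdot Y)=(6-2\eps)\,\gamma(u)^2\,(1-u\cdot Y/6).
\]
So $\gamma(Y)\sigma(Y)\ge(6-2\eps)\gamma(u)$, and by hypothesis equality holds at $Y=u$.
\end{proof}

The condition on $\sigma(u)$ says that no source dilutes more slowly than $a^{-2\eps}$ along $e^{Nu}$. For potentials on a flat space, the lemma reproduces the convex hull rule of \cite{stt1}.

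We now return to the torus of fixed volume, $G=SL(n,\R)$. As DM we allow any finite set of stable, non-relativistic bulk KK modes and branes wrapped on cycles of any dimension. All have mass $\|gv\|$ with $v\in\Lambda^p\R^n$, where KK modes correspond to $p=n-1$. Baryons and radiation may be present too. Wrapped branes have been proposed as DM before \cite{dmatter}, also with couplings that drive acceleration \cite{bbmm,stt3}.

Fix a small subtorus $T^{n_s}$, and define $r_l$ by $r_l^{n_l}\operatorname{Vol}(T^{n_s})=\text{const}$. The Casimir term of \cite{pietroni} is then
\begin{equation}
V=B/r_l^4\propto\operatorname{Vol}(T^{n_s})^{4/n_l},\qquad B>0,
\label{cas}
\end{equation}
which has the form (\ref{sources}). As in \cite{pietroni}, we neglect any dependence of $B$ on the other moduli.

\begin{theorem}\label{T3}
Consider the brane worlds just described.
\begin{enumerate}
\item[(i)] Let (\ref{cas}) be the only potential. In case (A),
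\begin{equation}
\eps_*\ge\min\Big\{\frac{6}{n_l+4},\ \frac{8n_s}{n_l\,n}\Big\}.
\label{epsmin}
\end{equation}
Hence $n_l\le2$ always falls in case (B). If $n_l\ge3$ and some species wraps an $n_l$-torus transverse to $T^{n_s}$, then case (A) holds with equality in (\ref{epsmin}), whatever the other species are.
\item[(ii)] Allow any potentials of the form (\ref{sources}). If case (A) holds and the limiting DM fraction is positive, the limiting values obey
\begin{equation}
\Omega_{DM}\le1+W-\frac{3n}{\lfloor n^2/4\rfloor}\,W^2 .
\label{bound}
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The gradient of the logarithm of the volume of a $p$-torus is $\Pi-p/n$, where $\Pi$ is the orthogonal projector on its tangent plane. Put
\[
\lambda_0=\sqrt{n_ln_s/n},\qquad\beta=4\lambda_0/n_l .
\]
At each point, $\nabla\ln V=-\beta\xi$. Here $\xi$ is the unit vector with eigenvalue $-\lambda_0/n_s$ on the small plane and $\lambda_0/n_l$ on its orthogonal complement. The largest eigenvalue of $\xi$ on the exterior algebra is $\lambda_0$. So $Q=\sum\Omega_i\nabla\ln\rho_i$, summed over matter, obeys $Q\cdot\xi\le\lambda_0\Omega_m$.

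In case (A), the fractions $\Omega_m$ and $\Omega_V$ converge, the latter to $1-2\eps_*/3+|u_*|^2/6>0$. Their second derivatives are bounded, so their first derivatives tend to zero. Together with $u'\to0$, this gives
\[
\beta\,\xi\cdot u=2\eps_*+o(1),\qquad Q\cdot u=(3-2\eps_*)\Omega_m+o(1),\qquad
(3-\eps_*)u=3\beta\Omega_V\xi-3Q+o(1).
\]
If $\Omega_m\to0$, then $Q\to0$, $|u_*|=\beta$ and $\eps_*=\beta^2/2=8n_s/(n_ln)$. Otherwise, note from the third relation that the components orthogonal to $\xi$ contribute at most $o(1)$ to $Q\cdot u$. The first two relations then give $3-2\eps_*\le2\eps_*\lambda_0/\beta$, that is, $\eps_*\ge6/(n_l+4)$. This proves (\ref{epsmin}). For $n_l\le2$ both entries of the minimum are at least $1$, which excludes case (A).

For the last claim, choose a reference metric in which the wrapped $n_l$-torus is orthogonal to the small one. That species has $c_i=\lambda\xi$ with $\lambda=\lambda_0$. If $\beta(\beta+\lambda)\ge3$, take
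\begin{equation}
u=\frac{3\xi}{\lambda+\beta},\qquad 2\eps=\beta|u|,\qquad
\Omega_{DM}=\frac{2\eps-|u|^2}{3},\qquad \Omega_V=1-\frac{|u|^2}{6}-\Omega_{DM},
\label{sol}
\end{equation}
with all other $\Omega_i$ zero. This is the solution (\ref{one}), and it has $\eps=6/(n_l+4)\le\beta^2/2$. If $\beta(\beta+\lambda)<3$, take instead $u=\beta\xi$, $\Omega_V=1-\beta^2/6$ and $\eps=\beta^2/2<6/(n_l+4)$. In both cases substitution verifies the equations of Lemma~\ref{L3}. The condition on $\sigma(u)$ holds because no mass grows faster than $e^{\lambda_0|u|N}$ along $e^{Nu}$, and $3-\lambda_0|u|\ge2\eps$. Finally $\eps<1$ for $n_l\ge3$.

(ii) For traceless $Y$, a sum of $p$ eigenvalues is at most $|Y|\sqrt{p(n-p)/n}$. So every mass has $|\nabla\ln M|^2\le\lambda_n^2:=\lfloor n^2/4\rfloor/n$, and $(\ln\rho_{DM})'\le-3+\lambda_n|u|$. If $\rho_{DM}/H^2$ has a positive limit, it follows that $\lambda_n|u_*|\ge3-2\eps_*=-3W$. Baryons die out, so (\ref{om}) reads $\Omega_{DM}=1+W-|u_*|^2/3$. This gives (\ref{bound}).
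\end{proof}

Table~1 lists the accelerating wrapped-brane models of Theorem~\ref{T3}(i) with $n\le7$ in which DM survives. Each attracts all initial data on the full moduli space, and each saturates (\ref{bound}).

\begin{center}
\begin{tabular}{||c|c|c|c|c|c||}
\multicolumn{6}{l}{{\bf Table 1.} Accelerating global attractors}\\
\hline
$n_s$ & $n_l$ & moduli & $\Omega_{DE}$ & $W$ & $Ht$\\
\hline\hline
2 & 3 & 14 & $87/98$ & $-3/7$ & $7/6$\\ \hline
3 & 3 & 20 & $39/49$ & $-3/7$ & $7/6$\\ \hline
4 & 3 & 27 & $3/4$ & $-3/7$ & $7/6$\\ \hline
3 & 4 & 27 & $15/16$ & $-1/2$ & $4/3$\\
\hline\hline
\end{tabular}
\end{center}

The second and third rows lie in the window $0.6\le\Omega_{DE}\le0.8$ used in \cite{pietroni}. The exponents of the second row, $\lambda^2=3/2$ and $\beta^2=8/3$, also appear in \cite{stt3}, for KK monopoles on $S^1\times H^5$ with isotropy assumed and the overall radius rolling. Here the volume is fixed, so baryons decouple, and no isotropy is assumed.

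The same tools show when the attractors of \cite{pietroni} survive the release of the other moduli. Suppose that the DM consists of KK modes whose momenta span all the small directions. Choose $n_s$ of them that are independent on the small plane. Take a reference metric in which they are mutually orthogonal and their common kernel is orthogonal to that plane. Their gradients average to $\lambda\xi$ with $\lambda=\lambda_0/n_s$, and no KK mass grows faster along $\xi$. If $\beta(\beta+\lambda)\ge3$, Lemma~\ref{L3} applies to (\ref{sol}), with $\Omega_{DM}$ shared equally. Moreover
\[
\kappa(u)=(\beta/4+\lambda)|u|=3-3\eps/2<3-\eps,
\]
so by Theorem~\ref{T1} Pietroni's values are reached from all initial data.

A single KK species is not enough. For $n_l=n_s=2$, the gradients are $c_V=\operatorname{diag}(-1,-1,1,1)$ and $c_{KK}=\frac14\operatorname{diag}(1,1,-3,1)$. Lemma~\ref{L3} holds with
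\[
u=\tfrac1{17}\operatorname{diag}(11,11,-7,-15),\qquad \eps=\tfrac{22}{17},\qquad
\Omega_V=\tfrac{377}{867},\qquad\Omega_{DM}=\tfrac{232}{867}.
\]
Since $\kappa(u)=26/17<29/17=3-\eps$, every solution tends to $W=-7/51$, instead of the value $-1/5$ given by the one-field truncation.

The attractors of Table~1 can be preceded by an ordinary matter era, through the known cancellation between opposite couplings \cite{screen,abn}. Add a species wrapped on $T^{n_s}$; by Theorem~\ref{T3} this does not change the final state. For $B=0$, Lemma~\ref{L3} holds with $u=0$, $\eps=3/2$ and equal fractions of the two branes, so every solution tends to $W=0$ and $\Omega_m=1$. By continuous dependence on $B$, for given initial data this era lasts arbitrarily many e-folds when $B$ is small enough.

These results concern the homogeneous two-derivative theory with positive sources. They say nothing about the growth of structure, and the effective theory applies only while $r_s$ exceeds the fundamental length. Nor is Table~1 a fit to the present Universe. Three dimensions of size $100\,\mu$m would put the fundamental scale far below a TeV, so $r_l$ and $B$ must be much smaller than in \cite{pietroni}; the limiting ratios do not depend on either.

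There is also an obstruction that no choice of charges removes. For $n\le7$, eq.~(\ref{bound}) shows that DM can survive only if $W>-(4\sqrt2-2)/7\simeq-0.52$. In any of these toroidal brane worlds, an epoch with a finite DM fraction and the observed total equation of state, $W\simeq-0.7$, is therefore a transient.

\end{document}
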